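# A short proof of free boundary regularity in the obstacle problem for stable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, at full strength, of the theorem of Caffarelli, Ros-Oton and Serra on the obstacle problem for integro-differential operators. It rests on one touching argument and one excess-decay estimate. The only regularity theorem we quote is the interior Hölder estimate for the linear equation.

## 1. Introduction

Let $s\in(0,1)$ and
$$Lh(x)=\mathrm{p.v.}\int_{\mathbb R^n}\big(h(x+y)-h(x)\big)K(y)\,dy,\qquad K(y)=\frac{\mu(y/|y|)}{|y|^{n+2s}},$$
where $\mu$ is even and measurable, with $0<\lambda\le\mu\le\Lambda$. Assume that $\|\varphi\|_{C^{2,1}(\mathbb R^n)}<\infty$ and that $\{\varphi>0\}$ is bounded. Let $u\in C(\mathbb R^n)$ be the solution of
$$\min(-Lu,\,u-\varphi)=0\ \text{ in }\mathbb R^n,\qquad u(x)\to0\ \text{ as }|x|\to\infty .$$
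Put $d(x)=\operatorname{dist}(x,\{u=\varphi\})$.

**Theorem** ([CRS, Theorem 1.1]). *Let $\alpha\in(0,s)$ satisfy $1+s+\alpha<2$. At every $x_0\in\partial\{u=\varphi\}$,*

- *(i) either $u-\varphi=c\,d^{1+s}+o(|x-x_0|^{1+s+\alpha})$ with $c>0$,*
- *(ii) or $u-\varphi=o(|x-x_0|^{1+s+\alpha})$.*

*More precisely, call $x_0$ regular if (ii) fails. Then (i) holds at every regular point. The regular points form a relatively open subset of the free boundary, which is locally a $C^{1,\gamma}$ graph for every $\gamma\in(0,s)$. Moreover, $u\in C^{1,s}$ near every regular point.*

**Known proofs.** The fractional Laplacian was treated by Silvestre [S] and by Caffarelli, Salsa and Silvestre [CSS].

The proof in [CRS] starts with a $C^{1,\tau}$ estimate. It classifies blow-ups by dimension reduction and a boundary Harnack inequality, and shows that the free boundary is Lipschitz and then $C^1$. It ends by applying two theorems of [RS2]: the sharp boundary Harnack estimate in $C^1$ domains, and the Hölder estimate for $h/d^s$ in $C^{1,\gamma}$ domains.

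The simplest later proof I know is that of Figalli, Ros-Oton and Serra [FRS]; see also the book [FR, Chapter 4]. It removes the dimension reduction by using the Hölder continuity of quotients of solutions in Lipschitz domains [RS3]. It still needs linear boundary regularity in curved domains, and it gives some $\gamma>0$, so reaching every $\gamma<s$ takes a further step. Ros-Oton and Weidner [RW] treat more singular kernels, using a boundary Harnack principle outside cones and boundary estimates in flat Lipschitz domains.

**What is new.** The theorem is known; the contribution is the proof.

1. Every comparison near the free boundary follows from one elementary lemma: positivity is stable under perturbations that are small in a weighted $L^1$ norm (Lemma 2). This lemma also gives a short proof of the half-space Liouville theorem.
2. Blow-ups are one-dimensional because the boundary of their cone of monotone directions lies in a hyperplane. This follows directly from Lemma 2.
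3. One $L^1$ decay estimate for the gradient (Proposition 8) gives at once openness, nondegeneracy, the expansion (i), every exponent $\gamma<s$, and $C^{1,s}$ regularity.

Thus the preliminary continuity estimate for $\nabla u$, the barriers in cones, the Hölder estimate for quotients, and the linear boundary theory in Lipschitz, $C^1$ and $C^{1,\gamma}$ domains are all unnecessary. No result of [CRS] is used. We do not treat the separate theorem of [CRS] on fully nonlinear operators.

**Borrowed ideas.** The semiconvexity argument is from [S]. Lemma 2 is an $L^1$ version of [CRS, Lemma 6.2], proved with a singular barrier as in [CS, Theorem 5.1]. Lemma 3 is a form of [RS1, Theorem 4.1], whose proof also uses increments. The choice of scales, the blow-down and the exclusion of thin contact sets follow [CRS] and [FRS]. Cones of monotonicity go back to Caffarelli, and excess decay by compactness to De Giorgi.

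## 2. Preliminaries

It suffices to treat $\gamma\in(\alpha,s)$. Fix such a $\gamma$, and then $\sigma$ and $\beta$ with
$$s+\alpha<\sigma<\min(1,2s),\qquad \max(\sigma,s+\gamma)<\beta<2s .$$
Constants may depend on $n$, $L$ and these exponents. Put
$$\|h\|_\beta=\int_{\mathbb R^n}\frac{|h(x)|\,dx}{(1+|x|)^{n+\beta}},\qquad \|h\|=\int_{\mathbb R^n}\frac{|h(x)|\,dx}{(1+|x|)^{n+2s}}\le\|h\|_\beta .$$
A sequence that is bounded in $\|\cdot\|_\beta$ and converges in $L^1_{\rm loc}$ converges in $\|\cdot\|$. Also,
$$\|h(r\,\cdot)\|_\beta=r^\beta\int|h(x)|\,(r+|x|)^{-n-\beta}\,dx. \tag{1}$$

Inequalities for $Lh$ are meant in the sense of distributions, which for continuous functions agrees with the viscosity sense. They pass to limits in $\|\cdot\|$. Pointwise inequalities for gradients are meant almost everywhere.

For a unit vector $e$ and for $p\in\mathbb R^n$, let
$$\psi_e(x)=(e\cdot x)_+^s,\qquad \Psi_p=\psi_{p/|p|}\,p,\qquad \Psi_0=0.$$
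Since $\beta>s$, we have $\|(1+|x|)\,|e\cdot x|^{s-1}\|_\beta<\infty$. Differentiating in the parameters therefore gives
$$\|\Psi_p-\Psi_q\|_\beta\le C|p-q|,\qquad \|\psi_e(\cdot+\delta e)-\psi_e\|_\beta\le C|\delta|\quad(|\delta|\le1). \tag{2}$$

We quote two standard facts.

**(F1)** *If $0<\kappa<\min(1,2s)$ and $|Lh|\le A$ in $B_1$, then*
$$[h]_{C^\kappa(B_{1/2})}\le C_\kappa\big(A+\|h\|_{L^\infty(B_1)}+\|h\|\big).$$
This follows from [RS1, Theorem 1.1(a)], applied to mollifications of $h\mathbf 1_{B_1}$.

**(F2)** *$L\psi_e\ge0$ in $\mathbb R^n$, and $L\psi_e=0$ in $\{e\cdot x>0\}$.*

Indeed, on functions of $t=e\cdot x$, the operator $L$ is a positive multiple of $-(-\partial_t^2)^s$. Classically, $-(-\partial_t^2)^s\,t_+^s=c_s|t|^{-s}\mathbf 1_{t<0}$ with $c_s>0$.

**Lemma 1.** *Let $D$ be open, $0\notin D$, and $d_D=\operatorname{dist}(\cdot,\mathbb R^n\setminus D)$. Suppose that $|h|\le d_D^s$ in $B_3$, $|Lh|\le1$ in $D\cap B_3$, and $\|h\|\le1$. Then $[h]_{C^s(B_1)}\le C$.*

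*Proof.* Let $x,x'\in B_1$ with $\rho=d_D(x)\ge d_D(x')$. If $|x-x'|\ge\rho/2$, use $|h(x)-h(x')|\le2\rho^s$.

Otherwise apply (F1) to $\tilde h(y)=\rho^{-s}h(x+\rho y)$. It satisfies $|L\tilde h|\le1$ in $B_1$ and $|\tilde h|\le(1+|y|)^s$ in $B_{2/\rho}$. The complement of $B_{2/\rho}$ contributes at most $C\rho^s$ to $\|\tilde h\|$. ∎

**The class of solutions.** For $A\ge0$, let $\mathcal S(A)$ consist of the locally Lipschitz functions $w\ge0$ with $\|\nabla w\|_\beta<\infty$ and
$$L\big(w(\cdot+y)-w\big)\le A|y|\quad\text{in }\{w>0\},\quad\text{for all }y\in\mathbb R^n. \tag{3}$$
The quotients $(w(\cdot+t\xi)-w)/t$ converge to $\partial_\xi w$ in $\|\cdot\|$ as $t\downarrow0$. Using both $\xi$ and $-\xi$, we get
$$|L\partial_\xi w|\le A|\xi|\quad\text{in }\{w>0\}. \tag{4}$$
If $w\in\mathcal S(A)$ and $a,r>0$, then $a\,w(z+r\,\cdot)\in\mathcal S(ar^{1+2s}A)$. In particular,
$$T_rw:=r^{-1-s}w(r\,\cdot)\in\mathcal S(r^sA).$$

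By the maximum principle, $u$ is the least supersolution that lies above $\varphi$ and is nonnegative at infinity. For $C$ large, the functions
$$u(\cdot+y)+C|y|\qquad\text{and}\qquad \tfrac12\big(u(\cdot+y)+u(\cdot-y)\big)+C|y|^2$$
are such supersolutions. So $u$ is Lipschitz and semiconvex. Moreover, $Lu\le0$ everywhere, $Lu=0$ in $\{u>\varphi\}$, and $L\varphi$ is Lipschitz. Hence, for some $A$,
$$u-\varphi\in\mathcal S(A),\qquad|\nabla(u-\varphi)|\le A,\qquad D^2(u-\varphi)\ge-A\,\mathrm{Id}. \tag{5}$$

## 3. Positivity is stable

Let $\mathcal P_R(A)$ be the closure in $\|\cdot\|$ of the set of continuous $h$ with $\|h\|<\infty$ and
$$Lh\le A\quad\text{in }B_{3R}\cap\{h<0\}.$$
The main example is the following. Let $w\in\mathcal S(A)$, and let $g$ be continuous with $\|g\|<\infty$. Then
$$\left.\begin{aligned}Lg&\le0\ \text{ in }B_{3R}\cap\{w>0\}\\ g&\ge0\ \text{ in }B_{3R}\cap\{w=0\}\end{aligned}\right\}\quad\Longrightarrow\quad\partial_\xi w+g\in\mathcal P_R(A|\xi|). \tag{6}$$
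Indeed, for $t>0$ the function $(w(\cdot+t\xi)-w)/t+g$ can be negative in $B_{3R}$ only where $w>0$, and there (3) applies.

**Lemma 2.** *For each $R\ge1$ there is $c_R>0$ with the following property. If $h\in\mathcal P_R(A)$ and*
$$A+\|h-f\|<c_R\|f\|\quad\text{for some }f\ge0\text{ with }\|f\|<\infty,$$
*then $h\ge0$ a.e. in $B_R$.*

*Proof.* By scaling, take $R=1$. The inequality is strict, so we may assume that $h$ is continuous with $Lh\le A$ in $B_3\cap\{h<0\}$. After adding a small positive constant and then mollifying, we may assume that $h$ is smooth and $Lh\le A$ pointwise in $B_2\cap\{h<0\}$.

Normalize so that $c_1\|f\|=1$. Then $A\le1$, $\|h_-\|\le1$ and $\|h_+\|\ge1/c_1-1$. Suppose that $h<0$ somewhere in $B_1$. We show that $\|h_+\|\le C$, which is a contradiction if $c_1$ is small.

Fix a smooth $\Phi\ge0$ on $B_2$ that vanishes in $B_1$ and equals $(2-|x|)^{-n}$ near $\partial B_2$. For $M>0$, the function $h+M\Phi$ has a negative minimum over $B_2$, attained at some point $z$. Thus $h(z)<-M\Phi(z)\le0$.

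Put $\ell=2-|z|$ and $\rho=\vartheta\ell$, where $0<\vartheta\le\frac12$. Then
$$h(x)-h(z)\ \ge\ h_+(x)+\begin{cases}M\Phi(z)-M\Phi(x),&x\in B_\rho(z),\\ M\Phi(z)-h_-(x),&x\notin B_\rho(z).\end{cases}$$
At points of $B_\rho(z)$ where $h\le0$, this is the minimality of $z$. At all other points it follows from $h(z)<-M\Phi(z)$.

We integrate against $K(x-z)$, using the evenness of $K$ and three bounds:

- $K(x-z)\ge c(1+|x|)^{-n-2s}$ everywhere;
- $K(x-z)\le C\rho^{-n-2s}(1+|x|)^{-n-2s}$ outside $B_\rho(z)$;
- $|D^2\Phi|\le C\ell^{-n-2}$ in $B_\rho(z)$.

The result, with $c$ and $C$ independent of $\vartheta$ and $M$, is
$$1\ge Lh(z)\ge c\|h_+\|+\rho^{-2s}\Big[cM\Phi(z)-CM\vartheta^2\ell^{-n}-C\vartheta^{-n}\ell^{-n}\Big].$$
Now $\Phi(z)\ge\ell^{-n}-C$. Fix $\vartheta$ small and then $M$ large, so that the bracket is at least $\ell^{-n}-C'$. Since $\ell^{-2s}(\ell^{-n}-C')$ is bounded below for $\ell\in(0,2]$, we obtain $\|h_+\|\le C$. ∎

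**Lemma 3 (Liouville).** *Suppose that $\|h\|_\beta<\infty$, that $Lh=0$ in $\{e\cdot x>0\}$, and that $|h|\le C_R\psi_e$ in $B_R$ for every $R$. Then $h$ is a multiple of $\psi_e$.*

*Proof.* Write $\psi=\psi_e$. By (F1) and the bound on $|h|$, the function $h$ is continuous. Each function to which we apply Lemma 2 below is continuous, $L$-harmonic in the half-space and nonnegative outside it. It therefore lies in every $\mathcal P_R(0)$.

By (1), the functions $h_R=R^{-\beta}h(R\,\cdot)$, $R\ge1$, are bounded in $\|\cdot\|$. Lemma 2, applied to $\psi\pm a h_R$ with $f=\psi$ and $a>0$ small, gives $|h_R|\le C\psi$ in $B_3$, uniformly in $R$. Lemma 1 then gives $[h]_{C^s(B_R)}\le CR^{\beta-s}$.

We claim that
$$\text{if }e\cdot y\ge0\text{ and }g:=h(\cdot+y)-h\ge0\text{ in }\{e\cdot x\le0\},\text{ then }g\ge0\text{ in }\mathbb R^n. \tag{7}$$
Indeed, $|g|\le C_y(1+|x|)^{\beta-s}$ and $\beta-s<s$, so $\|R^{-s}g(R\,\cdot)\|\to0$ as $R\to\infty$. Given $M>0$, apply Lemma 2 to $\psi+MR^{-s}g(R\,\cdot)$. It yields $\psi+Mg\ge0$ in $B_R$ for all large $R$. Letting $R\to\infty$ and then $M\to\infty$ proves (7).

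Taking $y\perp e$ in (7) shows that $h$ depends only on $e\cdot x$. After subtracting a multiple of $\psi$, we may therefore assume that
$$\inf_{0<e\cdot x<1}h/\psi=0 .$$
Now (7) applies with $y=e$ and gives $h(\cdot+e)\ge h$. So $h\ge0$ everywhere. If $h\not\equiv0$, Lemma 2 with $f=h$ gives $h-a\psi\ge0$ in $B_1$ for small $a>0$. This contradicts the value of the infimum. ∎

Given $e$, we write $\nabla'w=\nabla w-(\partial_ew)e$.

**Lemma 4 (Trapping).** *For each $R\ge1$ there is $C_R$ with the following property. Let $w\in\mathcal S(A)$ with $0\in\partial\{w>0\}$, and suppose that*
$$A+\|\nabla'w\|\le\tau,\qquad\|\partial_ew-\psi_e\|\le\varepsilon,\qquad0<\tau\le\varepsilon\le1/C_R .$$
*Put $t=e\cdot x$ and $\delta=C_R\tau$. Then, in $B_R$:*

- *(a) $|\nabla'w|\le\delta\,\partial_ew$;*
- *(b) $w=0$ where $t\le-\delta$, and $w>0$ where $t\ge\delta$;*
- *(c) $(1-C_R\varepsilon)(t-\delta)_+^s\le\partial_ew\le(1+C_R\varepsilon)(t+\delta)_+^s$.*

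*Proof.* Write $\psi=\psi_e$ and $a=\frac12c_{3R}\|\psi\|$. If $\xi\perp e$ and $|\xi|\le a/\tau$, then for small $\varepsilon$,
$$A|e+\xi|+\|\partial_{e+\xi}w-\psi\|\le2\varepsilon+a<2a .$$
By (6) and Lemma 2, $\partial_{e+\xi}w\ge0$ in $B_{3R}$. This proves (a).

It also shows that, in $B_{3R}$, $w$ is nondecreasing along the directions of the open cone $\Gamma=\{x:\ t>(\tau/a)|x-te|\}$. Since $w(0)=0$, we get $w=0$ in $(-\Gamma)\cap B_{3R}$. Since $w>0$ at points arbitrarily close to $0$, we get $w>0$ in $\Gamma\cap B_{3R}$. So (b) holds in $B_{3R}$ with $\delta=3R\tau/a$.

With this $\delta$, put $\psi^\pm=(t\pm\delta)_+^s$. By (2), $\|\psi^\pm-\psi\|\le C\varepsilon$, where $C$ depends on $R$. For $b\ge\varepsilon$ consider
$$h^\pm=\psi^\pm\pm\frac b\varepsilon\,(\psi^\pm-\partial_ew).$$
The coefficient of $\psi^+$ in $h^+$ is positive, and that of $\psi^-$ in $h^-$ is nonpositive. Hence (b), (F2) and (6) give $h^\pm\in\mathcal P_R(b)$. Also $\|h^\pm-\psi\|\le Cb$.

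Fix $b$ small, depending on $R$. Lemma 2 gives $h^\pm\ge0$ in $B_R$, which is (c). Enlarging the constants to a common $C_R$ only weakens the conclusions. ∎

Note that the width $\delta$ is controlled by $\tau$ alone. This will matter in Section 5.

## 4. Blow-ups

Call $v$ a *global solution* if $v\in\mathcal S(0)$ is convex, $v(0)=0$, $v\not\equiv0$, and $|\nabla v|\le C(1+|x|)^\sigma$ for some $C$. Write
$$\theta_w(r)=r^{-\sigma}\|\nabla w\|_{L^\infty(B_r)}.$$

**Lemma 5.** *Let $w\in\mathcal S(A)$ satisfy $w(0)=0$ and $D^2w\ge-A\,\mathrm{Id}$. Let $r_k$ be radii with*
$$0<\sup_{r\ge r_k}\theta_w(r)\le2\theta_w(r_k),\qquad A_k:=A\,\frac{r_k^{2s-\sigma}+r_k^{1-\sigma}}{\theta_w(r_k)}\to0 .$$
*Then $w_k=w(r_k\,\cdot)/\big(r_k^{1+\sigma}\theta_w(r_k)\big)$ lies in $\mathcal S(A_k)$. A subsequence converges locally uniformly to a global solution $w_\infty$, with $\|\nabla w_k-\nabla w_\infty\|_\beta\to0$.*

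*Proof.* By scaling, $w_k\in\mathcal S(A_k)$, $D^2w_k\ge-A_k\mathrm{Id}$ and $|\nabla w_k|\le2(1+|x|)^\sigma$. So a subsequence converges locally uniformly to a convex function $w_\infty$. By semiconvexity the gradients converge a.e., and hence in $\|\cdot\|_\beta$ by dominated convergence. Inequality (3) passes to the limit.

Finally, semiconvexity and $w_k\ge0$ give $1=\|\nabla w_k\|_{L^\infty(B_1)}\le\sup_{B_2}w_k+A_k$. So $w_\infty\not\equiv0$. ∎

**Proposition 6.** *Every global solution $v$ satisfies $\nabla v=b\,(e\cdot x-t_0)_+^s\,e$ for some unit vector $e$, some $b>0$ and some $t_0\ge0$.*

*Proof.* Choose $r_k\ge k$ with $2\theta_v(r_k)\ge\sup_{r\ge k}\theta_v(r)$. Lemma 5 with $A=0$ gives a blow-down $v_k\to v_\infty$, and we may assume that $r_k$ increases. Consider the closed cone
$$\mathcal C=\{\xi\in\mathbb R^n:\ \partial_\xi v\ge0\text{ in }\mathbb R^n\}.$$

*Step 1: $\partial\mathcal C$ lies in a hyperplane.* Let $\xi\in\mathcal C$, so that $f=\partial_\xi v_\infty\ge0$. Suppose that $f\not\equiv0$. Then $\|\partial_{\xi'}v_k-f\|<c_1\|f\|$ for all $\xi'$ near $\xi$ and all large $k$. By (6) and Lemma 2, $\partial_{\xi'}v_k\ge0$ in $B_1$. That is, $\partial_{\xi'}v\ge0$ in $B_{r_k}$. Letting $k\to\infty$ shows that $\xi$ is an interior point of $\mathcal C$.

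Thus $\partial\mathcal C$ lies in the subspace $\{\xi:\partial_\xi v_\infty\equiv0\}$. Since $v_\infty$ is not constant, this subspace lies in a hyperplane $H\ni0$.

*Step 2: $\mathcal C\not\subset H$.* Suppose that $\mathcal C\subset H$. If $v$ vanishes on a ray $\mathbb R_+x$, then convexity gives $-x\in\mathcal C$, so $x\in H$. Hence the open sets $\{v_k>0\}$, which increase with $k$, cover $\mathbb R^n\setminus H$. It follows that each increment $g=v_\infty(\cdot+y)-v_\infty$ satisfies $Lg\le0$ in $\mathbb R^n\setminus H$.

This inequality extends across $H$. Let $\zeta\ge0$ be a test function, and let $\zeta_\delta$ be its product with a standard cutoff of the $\delta$-neighbourhood of $H$. Then $\|\zeta_\delta\|_{L^1}\le C\delta$ and $\|\nabla\zeta_\delta\|_{L^1}\le C$. Since $g$ is locally Lipschitz and $\|g\|<\infty$,
$$\begin{aligned}\int gL\zeta\le\int gL\zeta_\delta&=-\frac12\iint\big(g(x+z)-g(x)\big)\big(\zeta_\delta(x+z)-\zeta_\delta(x)\big)K(z)\,dx\,dz\\&\le C\int_{B_1}|z|\min(|z|,\delta)K(z)\,dz+C\delta .\end{aligned}$$
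The right side tends to $0$ with $\delta$. So $Lg\le0$ in $\mathbb R^n$ for every $y$, and as in (4) we get $L\nabla v_\infty=0$ in $\mathbb R^n$.

Now (F1), rescaled and with $\kappa>\sigma$, gives $[\nabla v_\infty]_{C^\kappa(B_R)}\le CR^{\sigma-\kappa}\to0$ as $R\to\infty$. So $v_\infty$ is affine. This is impossible, since $v_\infty\ge0$, $v_\infty(0)=0$ and $v_\infty\not\equiv0$.

*Step 3: conclusion.* One of the two open half-spaces bounded by $H$ meets $\mathcal C$ but not $\partial\mathcal C$. So $\mathcal C$ contains it, and hence contains its closure $\{\xi\cdot e\ge0\}$. Thus $v$ is a nondecreasing function of $e\cdot x$, and $\{v>0\}=\{e\cdot x>t_0\}$ for some $t_0\ge0$.

Translate so that $t_0=0$. By (6) and Lemma 2, $\psi_e-a\,\partial_ev\ge0$ in $B_R$ for small $a=a(R)>0$. By (4) and Lemma 3, $\partial_ev=b\psi_e$. ∎

## 5. Decay of the excess

Define the vector $p(w)$ and the excess $E(w)$ by
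$$\int_{B_1}\big(\nabla w-\Psi_{p(w)}\big)=0,\qquad E(w)=\|\nabla w-\Psi_{p(w)}\|_\beta .$$
This makes sense because $\int_{B_1}\Psi_p$ is a fixed positive multiple of $p$. By (2), there is $C_0$ such that
$$|p(w)-q|+E(w)\le C_0\|\nabla w-\Psi_q\|_\beta\qquad\text{for all }q\in\mathbb R^n. \tag{8}$$

**Lemma 7.** *For every $\eta>0$ there is $\varepsilon_0>0$ with the following property. Suppose that $0<\varepsilon\le\varepsilon_0$, $w\in\mathcal S(\varepsilon_0\varepsilon)$, $0\in\partial\{w>0\}$, $|p(w)|\ge\frac12$ and $E(w)\le\varepsilon$. Then*
$$\int_{B_1}|\nabla w-\Psi_{p(w)}|\le\eta\varepsilon .$$

*Proof.* Suppose not. Take counterexamples $w_k,\varepsilon_k$ for $\varepsilon_0=1/k$, and divide both by $|p(w_k)|$. Then $\varepsilon_k\to0$ and $w_k\in\mathcal S(\varepsilon_k/k)$. Along a subsequence, the unit vectors $e_k=p(w_k)$ converge to some $e$. The fields $V_k=(\nabla w_k-\Psi_{e_k})/\varepsilon_k$ satisfy
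$$\|V_k\|_\beta\le1,\qquad\int_{B_1}V_k=0,\qquad\int_{B_1}|V_k|>\eta .$$

Let $V_k'$ be the part of $V_k$ orthogonal to $e_k$, and put $\tau_k=\varepsilon_k(1/k+\|V_k'\|)\le2\varepsilon_k$. Apply Lemma 4 in the direction $e_k$, with $\tau=\tau_k$ and $\varepsilon=2\varepsilon_k$. Write $\psi_k^\pm=(e_k\cdot x\pm C_R\tau_k)_+^s$. For each $R$ and all large $k$, we obtain
$$|V_k'|\le C_R'\psi_k^+,\qquad|e_k\cdot V_k|\le C_R'\psi_k^++\frac{\psi_k^+-\psi_k^-}{\varepsilon_k}\qquad\text{in }B_R. \tag{9}$$
Here $\psi_k^+\to\psi_e$ uniformly in $B_R$.

On each compact subset of $\{e\cdot x>0\}$ and for large $k$, the $V_k$ are uniformly bounded, by (9). They also satisfy $|LV_k|\le C/k$ there, by Lemma 4(b), (4) and (F2). By (F1), a subsequence converges locally uniformly in this half-space. In the opposite half-space, $V_k\to0$ by (9). So $V_k\to V$ a.e., with $\|V\|_\beta\le1$.

*Tangential part.* Let $V'$ be the part of $V$ orthogonal to $e$. By (9) and dominated convergence, $V_k'\to V'$ in $L^1_{\rm loc}$, and hence in $\|\cdot\|$. So $LV'=0$ in $\{e\cdot x>0\}$, and $|V'|\le C_R'\psi_e$ in $B_R$. By Lemma 3, each component of $V'$ is a multiple of $\psi_e$. Its integral over $B_1$ vanishes, so $V'=0$. Therefore $\tau_k/\varepsilon_k\to0$.

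*Normal part.* By (2), the last term in (9) has $L^1(B_R)$ norm $O(\tau_k/\varepsilon_k)$, which we now know tends to $0$. So $e_k\cdot V_k\to e\cdot V$ in $L^1_{\rm loc}$, and $|e\cdot V|\le C_R'\psi_e$ in $B_R$. The same argument gives $e\cdot V=0$.

Thus $V_k\to0$ in $L^1(B_1)$, a contradiction. ∎

**Proposition 8.** *There are $\varepsilon_1>0$ and $C$ with the following property. Let $w\in\mathcal S(\varepsilon_1)$ with $0\in\partial\{w>0\}$, and suppose that $\|\nabla w-\Psi_e\|_\beta<\varepsilon_1$ for some unit vector $e$. Then there is $p$ with $|p-e|\le\frac12$ and*
$$\|\nabla T_rw-\Psi_p\|_\beta\le Cr^\gamma\qquad\text{for }0<r\le1 .$$

*Proof.* Suppose first that $w$ and $\varepsilon$ are as in Lemma 7, and let $\rho\in(0,1)$. Apply (1) to $\nabla w-\Psi_{p(w)}$ and split the integral at $|x|=1$. Since $\Psi_{p(w)}$ is homogeneous of degree $s$, this gives
$$\|\nabla T_\rho w-\Psi_{p(w)}\|_\beta\le\big(\rho^{-n-s}\eta+2^{n+\beta}\rho^{\beta-s}\big)\varepsilon .$$
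As $\beta-s>\gamma$, we can fix $\rho$ and then $\eta$ so that the right side is at most $\rho^\gamma\varepsilon/C_0$. This fixes $\varepsilon_0$. By (8), and because $\gamma<s$,
$$|p(T_\rho w)-p(w)|+E(T_\rho w)\le\rho^\gamma\varepsilon,\qquad T_\rho w\in\mathcal S(\varepsilon_0\rho^\gamma\varepsilon). \tag{10}$$

Now fix $\varepsilon\in(0,\varepsilon_0]$ with $\varepsilon\sum_{j\ge0}\rho^{j\gamma}\le\frac12$, and put $\varepsilon_1=\min(\varepsilon/C_0,\varepsilon_0\varepsilon)$. For $w$ as in the proposition, (8) gives $|p(w)-e|+E(w)\le\varepsilon$.

By induction, (10) applies to $T_{\rho^j}w$ with $\rho^{j\gamma}\varepsilon$ in place of $\varepsilon$, since the vectors $p_j=p(T_{\rho^j}w)$ stay within $\frac12$ of $e$. Hence $p_j\to p$, with
$$|p_j-p|+E(T_{\rho^j}w)\le C\rho^{j\gamma}.$$
By (2) this proves the claim for $r=\rho^j$. The intermediate radii follow from (1). ∎

## 6. Proof of the Theorem

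Let $x_0=0$ be a regular point and let $w=u-\varphi$.

**A flat scale.** The function $\theta_w$ is unbounded, since otherwise $w=O(|x|^{1+\sigma})$ and (ii) would hold. By (5), $\theta_w(r)\le Ar^{-\sigma}$. Choose $r_k\ge1/k$ with $2\theta_w(r_k)\ge\sup_{r\ge1/k}\theta_w(r)$. Then $\theta_w(r_k)\to\infty$ and $r_k\to0$. By Lemma 5 and Proposition 6, along a subsequence,
$$\nabla w_k\to b\,(e\cdot x-t_0)_+^s\,e\quad\text{in }\|\cdot\|_\beta .$$
For fixed $R$, the gradient of $b^{-1}T_Rw_k$ therefore converges to $(e\cdot x-t_0/R)_+^s\,e$. Take $R$ large and then $k$ large. By (2), the function $v=b^{-1}T_Rw_k$ satisfies the hypotheses of Proposition 8.

Since $v$ is a positive multiple of a dilate of $w$, it suffices to prove the conclusions for $v$. From now on $d=\operatorname{dist}(\cdot,\{v=0\})$.

**Estimates at nearby points.** Translations are continuous in $\|\cdot\|_\beta$. So Proposition 8 also applies to $v(z+\cdot)$ for every free boundary point $z$ near $0$. It gives a vector $a_ze_z$ with $|e_z|=1$ and $\frac12\le a_z\le\frac32$.

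Apply Lemma 4 to $a_z^{-1}T_r[v(z+\cdot)]$, with radius $3$ and $\tau=\varepsilon=Cr^\gamma$, and scale back. Write $t=e_z\cdot(x-z)$ and $\delta=Cr^{1+\gamma}$. For all $r\le r_0$, with $r_0$ and $C$ independent of $z$, the following hold in $B_{3r}(z)$:
$$|\nabla v-(\partial_{e_z}v)e_z|\le Cr^\gamma\,\partial_{e_z}v, \tag{11}$$
$$v=0\ \text{ where }t\le-\delta,\qquad v>0\ \text{ where }t\ge\delta, \tag{12}$$
$$(1-Cr^\gamma)(t-\delta)_+^s\le a_z^{-1}\partial_{e_z}v\le(1+Cr^\gamma)(t+\delta)_+^s . \tag{13}$$

**Expansion and openness.** Take $r=|x-z|$. Integrating (13) in the direction $e_z$, starting from the level $t=-\delta$, gives
$$v(x)=\frac{a_z}{1+s}\,t_+^{1+s}+O(r^{1+s+\gamma}).$$
In particular (ii) fails at $z$, so the regular set is open. By (12), $d(x)=t_++O(r^{1+\gamma})$. Hence
$$v(x)=\frac{a_z}{1+s}\,d(x)^{1+s}+O(|x-z|^{1+s+\gamma}).$$
Since $\gamma>\alpha$, this proves (i).

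**The free boundary is $C^{1,\gamma}$.** By (11) at $z=0$, the function $v$ is monotone near $0$ along an open cone of directions around $e_0$. Together with (12), this shows that $\{v>0\}$ is a Lipschitz epigraph near $0$. By (12), its boundary has a tangent plane at each $z$, with normal $e_z$.

Let $z\ne z'$ be free boundary points near $0$, and put $r=|z-z'|$. The function $v$ is not constant in $B_r(z)\subset B_{3r}(z')$, so $\nabla v\ne0$ on a subset of $B_r(z)$ of positive measure. On that set, (11) shows that both $e_z$ and $e_{z'}$ lie within $Cr^\gamma$ of $\nabla v/|\nabla v|$. Thus $|e_z-e_{z'}|\le C|z-z'|^\gamma$, and the graph is $C^{1,\gamma}$.

**The solution is $C^{1,s}$.** By (11) and (13), $|\nabla v|\le Cr^s$ in $B_{3r}(z)$. Also $\nabla v=0$ a.e. on $\{v=0\}$. Taking for $z$ a nearest free boundary point gives $|\nabla v|\le Cd^s$ near $0$. By (4) and Lemma 1, rescaled, $\nabla v\in C^s$ near $0$. Since $\varphi\in C^{2,1}$, it follows that $u\in C^{1,s}$ near $x_0$. ∎
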